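\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\pa}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\Cl}{\operatorname{Cl}}

\begin{document}

\title{Non-landing rays and their accumulation sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We embed an arbitrary non-elementary hyperbolic group $H$ in a hyperbolic group $G$ with the following properties.
\begin{enumerate}
\item A generic geodesic ray of $H$ accumulates at every point of $\pa G$. In particular, there is no ray Cannon--Thurston map.
\item The accumulation sets of geodesic rays of $H$ are exactly the subcontinua of $\pa G$.
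\end{enumerate}
This answers a question of Halder, Mj and Sardar. We also show that, for every pair of hyperbolic groups, the non-landing rays form a set of Hausdorff dimension zero. Finally, we realize (1) by a free subgroup of a convex cocompact group of isometries of a real hyperbolic space.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two goals. One is to produce a hyperbolic subgroup of a hyperbolic group with a geodesic ray that does not converge in the ambient boundary. The other is to determine which sets such a ray can accumulate on, and how many such rays there can be.

Let $H<G$ be hyperbolic groups. For $\xi\in\pa H$, let $\omega(\xi)\subset\pa G$ be the set of accumulation points of a geodesic ray of $H$ ending at $\xi$. The ray \emph{lands} if $\omega(\xi)$ is a point. If all rays land, the resulting map $\pa H\to\pa G$ is the \emph{ray Cannon--Thurston map} of Halder, Mj and Sardar, who asked the following.

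\begin{question}[{\cite[Question 6.14]{HMS}}]\label{qn}
Is there a pair $H<G$ of hyperbolic groups for which some geodesic ray of $H$ fails to land?
\end{question}

All rays land if there is a Cannon--Thurston map, that is, a continuous extension of the inclusion to the boundaries. Such maps exist for normal hyperbolic subgroups \cite{Mit1} and for vertex groups of graphs of hyperbolic groups with quasi-isometrically embedded edge groups \cite{Mit2}. Baker and Riley \cite{BR} found the first pair without one, and Matsuda and Oguni \cite{MO} deduced that any non-elementary hyperbolic group is the subgroup in such a pair. The main theorem of \cite{HMS} gives three families of pairs with no Cannon--Thurston map in which all rays nevertheless land. More recently, Dular \cite{Dul} and Ray \cite{Ray} constructed discrete groups of isometries of real hyperbolic spaces without Cannon--Thurston maps. Dular shows that all rays land in his examples too. We know of no earlier example of a non-landing ray.

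The set $\omega(\xi)$ is always a \emph{continuum}: it is non-empty, compact and connected. Our main theorem says that there is no other restriction, whatever the group $H$.

\begin{theorem}\label{thm-main}
Let $H$ be a non-elementary hyperbolic group and $\Gamma$ any hyperbolic group. There is a hyperbolic group $G$, containing $H$ as a subgroup and $\Gamma$ as a quasiconvex subgroup, such that the following hold.
\begin{enumerate}
\item For every continuum $Z\subset\pa G$, each non-empty open subset of $\pa H$ contains uncountably many points $\xi$ with $\omega(\xi)=Z$.
\item $\omega(\xi)=\pa G$ for all $\xi$ in a residual subset of $\pa H$.
\end{enumerate}
In particular, $(H,G)$ does not admit a ray Cannon--Thurston map.
\end{theorem}

The auxiliary group $\Gamma$ gives a classification up to homeomorphism.

\begin{cor}\label{cor-class}
Fix a non-elementary hyperbolic group $H$. A space is homeomorphic to $\omega(\xi)$ for some $\xi\in\pa H$ and some hyperbolic group $G>H$ if and only if it is a finite-dimensional metrizable continuum.
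\end{cor}

The next result shows that ``residual'' cannot be replaced by ``of positive dimension'', and that only two generic behaviours are possible. Here $\Lambda\subset\pa G$ is the limit set of $H$.

\begin{theorem}\label{thm-size}
Let $H<G$ be any pair of non-elementary hyperbolic groups.
\begin{enumerate}
\item The set of $\xi$ whose rays do not land has Hausdorff dimension zero in every visual metric on $\pa H$.
\item Either the inclusion extends continuously at each point of a residual subset of $\pa H$, or $\omega(\xi)=\Lambda$ on a residual subset of $\pa H$.
\end{enumerate}
In particular, every ray Cannon--Thurston map is continuous at a residual set of points.
\end{theorem}

We also give an explicit example, whose verification is independent of the general construction.

\begin{theorem}\label{thm-real}
For some $d$, there is a torsion-free convex cocompact group $G<\operatorname{Isom}(\mathbb H^d)$ with a finitely generated free subgroup $H$ such that the orbit of a generic geodesic ray of $H$ accumulates on the whole limit set of $G$.
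\end{theorem}

\subsection{Techniques and criteria}

\emph{Closing a chain of limit sets.} If one subgroup normalizes another infinite subgroup, then the limit set of the first lies in that of the second. The examples of \cite{BR,HMS} use a chain of two such inclusions. We arrange free groups $K_0,\dots,K_3$ in a \emph{cycle}, each acting on the next, as the generators do in Higman's group \cite{Hig}. Their limit sets then coincide. The common limit set is invariant under all four groups, so it is the whole boundary of the group they generate. Higman's argument shows that nothing collapses, and Dehn filling gives hyperbolicity. This is done in Section~\ref{sec-con}.

\smallskip\noindent
\emph{Steering a ray.} To prescribe $\omega(\xi)$ we must control entire paths and not only their endpoints. In Section~\ref{sec-lad} we follow an arbitrary path of $G$ by a geodesic of $K_0<H$, using ladders in the spirit of \cite{Mit1}. This geodesic leaves the given path only along branches of a restricted kind. We build three independent kinds, and at least one of them avoids any two prescribed directions. This yields the main technical theorem in Section~\ref{sec-tech}. The results stated above are deduced in Section~\ref{sec-app}.

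\section{Preliminaries}

\subsection{Hyperbolic groups and accumulation sets}
We refer to \cite{BH,CDP} for background. We write $|g|$ for word length in $G$, $(x\cdot y)$ for the Gromov product based at $1$, $N_\rho$ for closed neighbourhoods, and $\overline G$ for the compactified Cayley graph. The constant $\delta$ is such that geodesic triangles are $\delta$-thin in the tripod sense and $(x\cdot z)\ge\min\{(x\cdot y),(y\cdot z)\}-\delta$. We use the Morse lemma and the local-to-global principle for quasigeodesics \cite[Chapter 3]{CDP}. If $N$ is free with a given basis and $u\in N$, then $|u|_N$ is the length of $u$ and $[1,u]_N$ is the geodesic in the Cayley tree.

Asymptotic quasigeodesic rays of $H$ are at finite Hausdorff distance in $G$. Hence any of them can be used to compute $\omega(\xi)$, and $\omega(h\xi)=h\omega(\xi)$ for $h\in H$. The set $\omega(\xi)$ is the decreasing intersection of the closures in $\overline G$ of the tails of a proper path, so it is a continuum.

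Let $H$ be non-elementary. For a large constant $D$ and $h\in H$, let $O(h)\subset\pa H$ be the interior of the set of $\xi$ such that every geodesic ray $[1,\xi)$ passes within $D$ of $h$. It is standard that $O(h)$ is non-empty, contains the endpoints of all geodesic rays from $1$ through $h$, and has visual diameter exponentially small in $|h|_H$. Moreover $O(h_n)\to\xi$ whenever $h_n\to\xi$.

The \emph{cluster set} $\Cl(\xi)\supset\omega(\xi)$ consists of the $\eta\in\pa G$ for which some sequence in $H$ converges to $\xi$ in $\overline H$ and to $\eta$ in $\overline G$. The set of pairs $(\xi,\eta)$ with $\eta\in\Cl(\xi)$ is closed and $H$-invariant. The following criterion is modelled on Collingwood's maximality theorem \cite{CL}.

\begin{lemma}\label{lem-baire}
If $\Cl(\xi)=\Lambda$ for all $\xi\in\pa H$, then $\omega(\xi)=\Lambda$ on a residual subset of $\pa H$.
\end{lemma}

\begin{proof}
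Let $V\subset\overline G$ be an open set meeting $\Lambda$, and let $n\ge1$. By hypothesis, the open set $\bigcup\{O(h):h\in H\cap V,\ |h|_H\ge n\}$ is dense. If $\xi$ lies in it for every $n$, then $\omega(\xi)$ meets $\overline V$. Now let $V$ run through the members of a countable base that meet $\Lambda$.
\end{proof}

\subsection{Malnormal quasiconvex subgroups}
A finite family $\{P_j\}$ of subgroups is \emph{(almost) malnormal} if $gP_jg^{-1}\cap P_{j'}$ is trivial (finite) unless $j=j'$ and $g\in P_j$. We use the following results.

\begin{enumerate}
\item[(P1)] A hyperbolic group is hyperbolic relative to any almost malnormal family of quasiconvex subgroups \cite[Theorem 7.11]{Bow}. A group hyperbolic relative to hyperbolic subgroups is hyperbolic, and these subgroups form an almost malnormal family of quasiconvex subgroups \cite{Osi1}.
\item[(P2)] If $A$ is relatively hyperbolic with a peripheral subgroup $P$, and $P<L$ with $L$ finitely generated, then $A*_PL$ is hyperbolic relative to the same family with $P$ replaced by $L$ \cite[Theorem 0.1]{Dah}.
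\item[(P3)] Let $H$ be non-elementary hyperbolic with maximal finite normal subgroup $E$. For each $n$, there is an almost malnormal quasiconvex subgroup $\mathbb F_n\times E<H$ \cite[Theorem 2.24]{DGO}.
\item[(P4)] A non-cyclic subgroup of a torsion-free hyperbolic group $L$ contains a free group of rank two that is malnormal and quasiconvex in $L$ \cite{Kap}. By (P3) applied to $\mathbb F_2$, any finite rank can be obtained.
\item[(P5)] There is a hyperbolic group $\mathbb F_3\rtimes\mathbb F_2$ \cite{BFH}. Passing to finite index gives a hyperbolic group $\mathbb F_3\rtimes\mathbb F_m$ for every $m\ge2$.
\item[(P6)] In a finitely generated relatively hyperbolic group, for each $\lambda$ there is $\kappa$ with the following property. Every vertex of a geodesic of the relative Cayley graph lies within word distance $\kappa$ of any $(\lambda,\lambda)$-quasigeodesic of the ordinary Cayley graph with the same endpoints \cite[Lemma 8.8]{Hru}.
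\end{enumerate}

\subsection{Dehn filling}
Let $G_0$ be hyperbolic relative to finitely many finitely generated subgroups $P_j$. Its \emph{cusped graph} $X$ is the locally finite hyperbolic graph obtained from a Cayley graph by attaching a combinatorial horoball to each coset $gP_j$ \cite{GM}.

\begin{theorem}[\cite{Osi2,GM,AGM}]\label{thm-fill}
There is $\delta_0$ such that, for every $\varrho$, some finite set $\mathfrak F\subset G_0\setminus\{1\}$ has the following property. Let $R_j\lhd P_j$ be disjoint from $\mathfrak F$, and let $R$ be the normal closure of $\bigcup R_j$. Then:
\begin{enumerate}
\item the groups $P_j/R_j$ embed in $G_0/R$, which is hyperbolic relative to them;
\item $X/R$ is $\delta_0$-hyperbolic;
\item $X\to X/R$ preserves the distance between any two elements of $G_0$ at $X$-distance at most $\varrho$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 1.1]{Osi2}. That theorem also lets us keep the finitely many $g\neq1$ with $d_X(1,g)\le2\varrho$ out of $R$, which gives (3). Up to loops and multiple edges, $X/R$ is the cusped graph of $G_0/R$, so (2) is \cite[Proposition 2.3]{AGM}. That proposition is stated for torsion-free groups, but it is deduced from \cite[Lemma 5.3]{Osi2} and \cite[Theorem 3.24]{GM}, which allow torsion.

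\subsection{An embedding lemma}
The following is the basis of Higman's argument \cite{Hig}.

\begin{lemma}\label{lem-star}
Let $A$ be obtained by amalgamating groups $M_1,\dots,M_r$ to a group $J$ along subgroups $I_1,\dots,I_r<J$. If $N_i<M_i$ and $N_i\cap I_i=1$, then the $N_i$ generate their free product in $A$.
\end{lemma}

\begin{proof}
In the Bass--Serre tree, let $T_i$ be the half-tree containing the vertex $M_i$ that is cut off by the edge joining it to the vertex $J$. The $T_i$ are disjoint and miss $J$. A non-trivial element of $N_i$ fixes $M_i$ and moves this edge, so it maps the complement of $T_i$ into $T_i$. Apply ping-pong.
\end{proof}

Taking $J=I_1=I_2$ covers an ordinary amalgam $M_1*_JM_2$.

\section{A construction of hyperbolic overgroups}\label{sec-con}

Until Section~\ref{sec-tech}, we assume that $H$ has a malnormal quasiconvex free subgroup
\[
K=K_0*\langle c\rangle,\qquad \operatorname{rank}K_0=9.
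\]
By (P3), this holds if $H$ has no non-trivial finite normal subgroup. Replacing $\Gamma$ by $\Gamma*\Z$, we may assume that $\Gamma$ is infinite. Put $J=H*\Gamma$. Let $S_0$ be a finite symmetric generating set of $J$ containing $1$ and a basis of $K$ adapted to the free decompositions above and below.

\smallskip\noindent
{\bf Step 1. Blocks.} A \emph{block} is one of the symbols
\[
(0,k),\qquad(1,k,s),\qquad(2,k),\qquad(3,k),\qquad k\in\{1,2,3\},\ s\in S_0.
\]
Its first entry is its \emph{level}, read modulo $4$, and $k$ is its \emph{colour}. To each block $\al$ we attach a free group $N_\al$ of rank $3$ with a basis. In level $0$ these are given by a decomposition $K_0=N_{(0,1)}*N_{(0,2)}*N_{(0,3)}$. In the other levels they are new groups. Let $K_i$ be the free product of the $N_\al$ of level $i$.

The \emph{input group} of a block is the free group
\[
I_{(1,k,s)}=sK_0s^{-1}<J,\qquad I_{(i,k)}=K_{i-1}\quad(i=2,3,0),
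\]
with its evident basis $Y_\al$. Let $F_\al$ be a new free group with basis $\{z_{\al,y}:y\in Y_\al\}$. By (P5), choose a hyperbolic group $L_\al=N_\al\rtimes F_\al$, and let $\pi_\al:L_\al\to F_\al$ be the projection.

Let $Q_0$ be obtained by amalgamating each $L_{(0,k)}$ to $J$ along $N_{(0,k)}$. For $i=1,2,3$, let $Q_i$ be the free product of the $L_\al$ of level $i$. Put
\[
G_0=Q_0*Q_1*Q_2*Q_3 .
\]
It is convenient to have one more index $*$, with $L_*=F_*=\Gamma$, $N_*=1$ and $\pi_*$ the identity. The groups $N_{(0,k)}$ and $\Gamma$ form a malnormal family of quasiconvex subgroups of $J$. By (P1) and (P2), $G_0$ is hyperbolic and the $L_\al$, including $L_*$, form an almost malnormal family of quasiconvex subgroups.

For each pair $j=(\al,y)$ with $y\in Y_\al$, put $t_j=yz_j^{-1}$. Given elements $w_j\in N_\al$, define
\begin{equation}\label{eq-G}
G=G_0/\langle\!\langle t_j^{-1}w_j\rangle\!\rangle,\qquad\text{so that }y=w_jz_j\text{ in }G.
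\end{equation}
Let $S$ be the disjoint union of $S_0$ and the bases of $K_1,K_2,K_3$ with their inverses. It generates $G$, and we use it for the word metric.

\smallskip\noindent
{\bf Step 2. Embedding.}

\begin{lemma}\label{lem-embed}
For every choice of the $w_j$, the map $J\to G$ is injective.
\end{lemma}

\begin{proof}
Eliminate the generators $z_j=w_j^{-1}y$. The relations of $L_\al$ then say that each $y\in Y_\al$ conjugates $N_\al$ by a specified automorphism. So the free group $I_\al$ acts on $N_\al$, and $G$ is generated by $J,K_1,K_2,K_3$ subject only to these actions. Put $M_\al=N_\al\rtimes I_\al$ for $\al$ of level $1$. For $i=2,3,0$, put $M_i=K_i\rtimes K_{i-1}$, where $K_{i-1}$ acts on each free factor $N_{(i,k)}$ separately.

Let $A$ be obtained by amalgamating to $J$ the groups $M_\al$ of level $1$ along $I_\al$, and the group $M_0$ along $K_0$. Let $A'=M_2*_{K_2}M_3$. By Lemma~\ref{lem-star}, both $A$ and $A'$ contain $K_1*K_3$. Comparing presentations gives
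\[
G=A*_{K_1*K_3}A'.\qedhere
\]
\end{proof}

\noindent
{\bf Step 3. Peripheral subgroups.} Fix a block $\al$. By (P4), $N_\al$ contains a free group of rank $2|Y_\al|$ that is malnormal and quasiconvex in $L_\al$. Split it into free factors $V_j$ of rank two, indexed by the pairs $j=(\al,y)$. Taken over all blocks, the $V_j$ form a malnormal family of quasiconvex subgroups of $G_0$. Put $P_j=\langle V_j,t_j\rangle$.

\begin{lemma}\label{lem-P}
We have $P_j=V_j*\langle t_j\rangle$. An element of $P_j$ that is conjugate into some $Q_i$ is conjugate in $P_j$ into $V_j$. The $P_j$ form a malnormal family of quasiconvex subgroups of $G_0$.
\end{lemma}

\begin{proof}
Let $j=(\al,y)$ have level $i$, and write $t=t_j$, $z=z_j$. Then $y\in Q_{i-1}$ has infinite order, while $z$ and $V_j$ lie in $L_\al<Q_i$. Substitute $t=yz^{-1}$ in a reduced word of $V_j*\langle t\rangle$. Between two successive letters $y^{\pm1}$ we find one of
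\[
z^{-1}v,\qquad vz,\qquad z^{-1}v'z,\qquad v'\qquad(v\in V_j,\ v'\in V_j\setminus\{1\}).
\]
These are non-trivial elements of $L_\al$, so the result is a normal form in the free product $G_0$. This proves the first two assertions. As $V_j$ is undistorted, it also shows that $P_j$ is undistorted.

Suppose that $gpg^{-1}=p'$ with $1\ne p\in P_j$ and $p'\in P_{j'}$, where $j'=(\al',y')$. If $p$ is conjugate into some $Q_l$, we may assume that $p\in V_j$ and $p'\in V_{j'}$. Malnormality of the family $\{V_j\}$ then gives $j=j'$ and $g\in P_j$.

Otherwise, $p$ has a unique axis in the Cayley graph of $G_0$ with respect to $\bigcup Q_l\setminus\{1\}$, spelled by a bi-infinite normal form. Its edges are alternately of the form $(h,hy)$ with $h\in P_j$, and labelled by elements of $L_\al$. The same holds for $p'$, and $g$ maps one axis to the other preserving labels. The unordered pair $\{i-1,i\}\subset\Z/4$ determines $i$, so $\al$ and $\al'$ have the same level. Hence $L_\al\cap L_{\al'}\neq1$ and $y'=y^{\pm1}$, which forces $j=j'$. Finally, $g$ maps an edge $(h,hy)$ to an edge $(h',h'y)$ with $h,h'\in P_j$. Since $y\ne y^{-1}$, we get $gh=h'$ and $g\in P_j$.
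\end{proof}

By (P1), $G_0$ is hyperbolic relative to the $P_j$. Let $X$ be the cusped graph.

\smallskip\noindent
{\bf Step 4. Descents.} Let $\ell$ be the maximum of $|zaz^{-1}|_{N_\al}$ over all blocks $\al$, all $z=z_{\al,y}^{\pm1}$ and all basis elements $a$ of $N_\al$. It does not depend on the $w_j$.

\begin{defn}
A \emph{descent} of type $\al$ and length $n$ is a sequence $x_0,\dots,x_n$ in $G_0$, or its image in $G$, such that
\[
x_{i-1}^{-1}x_i=\zeta_ib_i,\qquad b_i\in N_\al,\quad|b_i|_{N_\al}\le\ell,
\]
where $\zeta_1\cdots\zeta_n$ is a reduced word in the basis of $F_\al$. We also call the element $x_0^{-1}x_n$ a descent. A descent of type $*$ is a translate of the vertex sequence of a geodesic of $\Gamma$.
\end{defn}

\begin{lemma}\label{lem-desc}
\begin{enumerate}
\item Let $U$ be one of the $P_j$, or $L_\beta$ with $\beta\ne\al$. For $g\in G_0$ and a finite set $\Omega\subset G_0$, at most $|\Omega|$ terms of a descent of type $\al$ lie in $gU\Omega$.
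\item Descents are uniform quasigeodesics in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We claim that $L_\al\cap gUg^{-1}\subset N_\al$. If $U=L_\beta$, the intersection is finite. It is then trivial, because one of the two groups is torsion-free. If $U=P_j$, a non-trivial element of the intersection is conjugate into $V_j$ by Lemma~\ref{lem-P}. By almost malnormality of the $L_\beta$, the block of $j$ is $\al$ and the conjugator lies in $L_\al$. The claim follows since $V_j<N_\al\lhd L_\al$.

Translate the descent into $L_\al$. If two terms $x,x'$ lie in $gUe$ for the same $e\in\Omega$, the claim gives $x'x^{-1}\in N_\al$. But $\pi_\al$ is injective on the descent.

(2) A descent has bounded steps and projects to a geodesic of $F_\al$. It is therefore a uniform quasigeodesic in $L_\al$, and hence in $G_0$. Join two of its terms by a relative geodesic, and consider an edge of the latter in a coset $gP_j$. By (P6), its endpoints lie within $\kappa$ of terms $x_p$ and $x_q$. By the Morse lemma and quasiconvexity of $P_j$, all terms between $x_p$ and $x_q$ lie uniformly close to $gP_j$. By (1), $|p-q|$ is uniformly bounded, and so is the word length of the edge. Thus the word distance between two terms is at most a constant times their relative distance, which is at most their distance in $X$.
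\end{proof}

\noindent
{\bf Step 5. Choice of the $w_j$.} Forcing elements into subgroups by long relations is a familiar device in small cancellation theory \cite{Ols}. We carry it out by Dehn filling.

\begin{prop}\label{prop-G}
The $w_j$ can be chosen so that the following hold.
\begin{enumerate}
\item $G$ is hyperbolic.
\item Descents are $(\lambda_0,\lambda_0)$-quasigeodesics in $G$, for some $\lambda_0$. In particular, $\Gamma$ is quasiconvex in $G$.
\item There is a function $\Theta$ such that $\operatorname{diam}\big(N_\rho(D)\cap N_\rho(D')\big)\le\Theta(\rho)$ for all $\rho$ and all descents $D,D'$ in $G$ of different types.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\varrho$ be large, as specified below, and take $\delta_0$ and $\mathfrak F$ from Theorem~\ref{thm-fill}. For $w_j\in V_j$, the normal closure $R_j$ of $t_j^{-1}w_j$ in $P_j$ is the kernel of the retraction $P_j\to V_j$ sending $t_j$ to $w_j$. Write each element of $\mathfrak F\cap P_j$ as $v_0t_j^{n_1}v_1\cdots t_j^{n_r}v_r$, with $n_i\neq0$ and $v_1,\dots,v_{r-1}\ne1$. Choose $b\in V_j\setminus\{1\}$ commuting with none of these inner coefficients. Baumslag's lemma \cite{Bau} says that then $v_0b^{nn_1}v_1\cdots b^{nn_r}v_r\ne1$ for all large $n$. So $R_j$ misses $\mathfrak F$ if $w_j=b^n$ with $n$ large. With this choice, $G=G_0/R$ is hyperbolic relative to the free groups $P_j/R_j\cong V_j$. This proves (1).

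The word metric of $G$ dominates a multiple of the metric of $\overline X=X/R$, and descents have bounded steps in $G$. So it suffices to prove (2) and (3) in $\overline X$, with neighbourhoods taken in the vertex set $G$.

By Lemma~\ref{lem-desc}(2) and Theorem~\ref{thm-fill}(3), descents are local quasigeodesics in $\overline X$, with fixed constants, at a scale tending to infinity with $\varrho$. Since $\overline X$ is $\delta_0$-hyperbolic, for large $\varrho$ they are global quasigeodesics with constants independent of $\varrho$. This proves (2).

By the Morse lemma and thinness of quadrilaterals, there is $\rho_0$, independent of $\varrho$, with the following property. If two terms of $D$ lie within $2\rho$ of $D'$, then all terms between them lie within $\rho_0$ of $D'$, apart from a number at each end that is bounded in terms of $\rho$. Let $\Omega=\{g\in G_0:d_X(1,g)\le\rho_0\}$. To prove (3), it is enough to show that $|\Omega|+1$ consecutive terms of $D$ cannot all lie within $\rho_0$ of $D'$.

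Suppose they do. The nearby terms of $D'$ lie in a subdescent whose length is bounded independently of $\varrho$. Lift both subdescents to $G_0$ so that one pair of nearby terms stays within $\rho_0$ in $X$. The union of the lifts has diameter bounded independently of $\varrho$, so we may assume that this diameter is at most $\varrho$. By Theorem~\ref{thm-fill}(3), all pairs of nearby terms then stay within $\rho_0$ in $X$. Thus $|\Omega|+1$ terms of the first lift lie in a set $gL_\beta\Omega$, where $\beta$ is the type of $D'$. This contradicts Lemma~\ref{lem-desc}(1).
\end{proof}

\section{Ladders and chains}\label{sec-lad}

From now on $G$ is as in Proposition~\ref{prop-G}. Fix a block $\al$ and omit it from the notation $w_{\al,y}$, $z_{\al,y}$. For $y\in Y_\al$, put $z_{y^{-1}}=z_y^{-1}$ and $w_{y^{-1}}=z_y^{-1}w_y^{-1}z_y\in N_\al$. By \eqref{eq-G}, the equation $y=w_yz_y$ holds in $G$ for all $y\in Y_\al^{\pm1}$. Let $W$ be an integer strictly larger than all the lengths $|w_y|_{N_\al}$, over all blocks.

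For a reduced word $v=y_1\cdots y_n\in I_\al$, write $v_i=y_1\cdots y_i$ and $\bar v_i=z_{y_1}\cdots z_{y_i}$. Define
\[
\tau_\al(v)=\prod_{i=0}^{n-1}\bar v_i\,w_{y_{i+1}}\,\bar v_i^{-1}\in N_\al .
\]
By induction on $i$, we have $v_i=\tau_\al(v_i)\bar v_i$ in $G$. In particular, $\tau_\al(v)=v\bar v_n^{-1}$, where $\bar v_n^{-1}$ is a descent of type $\al$ and length $n$.

\begin{lemma}\label{lem-ladder}
Every vertex of $[1,\tau_\al(v)]_{N_\al}$ is equal in $G$ to $v_iw'd$, where $0\le i\le n$, $|w'|<W$, and $d$ is a descent of type $\al$ and length $i$.
\end{lemma}

\begin{proof}
In a tree, a geodesic lies in every path with the same endpoints. Hence, for $u\in N_\al$ and a letter $z$ of $F_\al$, each vertex of $[1,zuz^{-1}]_{N_\al}$ has the form $zu'z^{-1}b$, with $u'\in[1,u]_{N_\al}$ and $|b|_{N_\al}\le\ell$. Iterating, each vertex of $[1,\bar v_iw\bar v_i^{-1}]_{N_\al}$ has the form
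\[
\bar v_i\,w'\,z_{y_i}^{-1}b_i\cdots z_{y_1}^{-1}b_1=\bar v_iw'd,\qquad w'\in[1,w]_{N_\al},
\]
with $d$ a descent of length $i$. If $n\geq1$, the geodesic $[1,\tau_\al(v)]_{N_\al}$ lies in the union of the segments $\tau_\al(v_i)[1,\bar v_iw_{y_{i+1}}\bar v_i^{-1}]_{N_\al}$, and $\tau_\al(v_i)\bar v_i=v_i$. The case $n=0$ is trivial.
\end{proof}

\begin{defn}
Let $B$ be a positive integer and $k$ a colour. A \emph{$k$-chain} is a product $\beta=e_1d_1\cdots e_rd_r$ in $G$, with $r\ge0$, such that
\begin{enumerate}
\item $|e_i|\le W$;
\item $d_i$ is a descent of length $n_i\ge B$ whose type is a block of colour $k$;
\item $d_i$ and $d_{i+1}$ have different types.
\end{enumerate}
A geodesic segment is \emph{$k$-like} if it lies in the $2\delta$-neighbourhood of a geodesic $[g,g\beta]$, for some $g\in G$ and some $k$-chain $\beta$.
\end{defn}

\begin{lemma}\label{lem-chain}
There are $\lambda\geq1$ and $T$ such that the following hold for all large $B$.
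\begin{enumerate}
\item Every $k$-chain satisfies $|\beta|\ge(n_1+\dots+n_r)/\lambda$.
\item A geodesic segment of length $T$ is $k$-like for at most one $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
All constants in this proof are independent of $B$. Put $p_i=e_1d_1\cdots e_id_i$, and let $D_i$ be the descent from $p_{i-1}e_i$ to $p_i$. The geodesic $[p_{i-1},p_i]$ has length at least $n_i/\lambda_0-\lambda_0-W$, and lies within a uniform Hausdorff distance $\rho_1$ of $D_i$. By Proposition~\ref{prop-G}(3), the Gromov product of $p_{i-1}$ and $p_{i+1}$ at $p_i$ is at most $\kappa=\Theta(\rho_1+\delta)$. So the broken geodesic through the $p_i$ is a local $(1,2\kappa)$-quasigeodesic, at a scale tending to infinity with $B$. For large $B$ it is a uniform quasigeodesic. This gives (1). It also shows that $[1,\beta]\subset N_{\rho_2}(\bigcup D_i)$ for a uniform $\rho_2$, if $r\geq1$.

Put $\rho=\rho_2+2\delta$ and $T=4\Theta(\rho)+4\delta+1$. For large $B$, the descents $D_i$ and $D_{i'}$ are more than $T+2\rho$ apart whenever $|i-i'|\ge2$. A $k$-like segment of length $T>4\delta$ comes from a chain with $r\ge1$, and is therefore covered by the $\rho$-neighbourhoods of at most two descents of colour $k$. If it were also $k'$-like with $k'\ne k$, it would be covered by four sets of diameter at most $\Theta(\rho)$. This is impossible, since $T>4\Theta(\rho)$.
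\end{proof}

Fix $B\ge\lambda$ for which Lemma~\ref{lem-chain} holds.

\begin{prop}\label{prop-trace}
There is $C_0$ with the following property. For each colour $k$ and each word $\sigma_1\cdots\sigma_m$ in $S$, there is a non-trivial $u\in N_{(0,k)}$ such that every vertex of $[1,u]_{K_0}$ has the form
\[
\sigma_1\cdots\sigma_i\,e\,\beta,\qquad0\le i\le m,\quad|e|\le C_0,\quad\beta\text{ a $k$-chain}.
\]
Moreover, $u$ itself has this form with $i=m$.
\end{prop}

\begin{proof}
We write $|\cdot|_N$ and $[\,\cdot\,,\cdot\,]_N$ for lengths and geodesics in whichever $N_\al$ is relevant. The infinite normal subgroup $N_{(0,k)}$ has infinite index in $L_{(0,k)}$, so it is distorted there, and hence in $G$. We can thus fix $u_0\in N_{(0,k)}$, independently of the word, with
\begin{equation}\label{eq-u0}
(|u_0|_N-1)/\lambda\ge|u_0|+B+2 .
\end{equation}

\noindent
{\bf Step 1. The recursion.} Put $\al_0=(0,k)$. For $1\le r\le4m$ we define a block $\al_r$ of colour $k$ and level $r$ modulo $4$, and an element $u_r\in N_{\al_r}$. We treat the letters in the order $\sigma_m,\dots,\sigma_1$, and use four consecutive values of $r$ for each. Let $\sigma$ be the current letter.
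\begin{enumerate}
\item[(a)] In level $1$, let $s_r=\sigma$ if $\sigma\in S_0$, and $s_r=1$ otherwise. Put $\al_r=(1,k,s_r)$ and $e_r=s_r^{-1}$.
\item[(b)] In level $i=2,3,0$, let $s_r=\sigma$ if $\sigma$ is a letter of $K_{i-1}$, and $s_r=1$ otherwise. Put $\al_r=(i,k)$ and $e_r=1$.
\end{enumerate}
In both cases $v=s_ru_{r-1}e_r$ lies in $I_{\al_r}$ and has length at least $|u_{r-1}|_N-1$ there. Every non-trivial prefix of $v$ has the form $s_ru'e_r$ with $u'\in[1,u_{r-1}]_N$. Define $u_r=\tau_{\al_r}(v)$. Then $u_r=s_ru_{r-1}e_rd_r$, where $d_r$ is a descent of type $\al_r$ and length at least $|u_{r-1}|_N-1$. Hence
\begin{equation}\label{eq-ur}
u_r=s_r\cdots s_1\,u_0\,e_1d_1\cdots e_rd_r .
\end{equation}
Up to letters equal to $1$, the word $s_{4m}\cdots s_1$ is $\sigma_1\cdots\sigma_m$. Put $u=u_{4m}$.

\smallskip\noindent
{\bf Step 2. The endpoint.} We claim that $|u_r|_N\ge B+1$ for all $r$. For $r=0$ this follows from \eqref{eq-u0}. If it holds before $r$, then $e_1d_1\cdots e_rd_r$ is a $k$-chain. By Lemma~\ref{lem-chain}(1), \eqref{eq-u0}, \eqref{eq-ur} and $B\ge\lambda$,
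\[
|u_r|_N\ge|u_r|\ge\frac{|u_0|_N-1+(r-1)B}{\lambda}-r-|u_0|\ge B+1 .
\]
So $u\ne1$, and \eqref{eq-ur} gives the last assertion provided that $C_0\ge|u_0|$.

\smallskip\noindent
{\bf Step 3. The other vertices.} Choose $C_0\ge|u_0|_N$ for all three colours, and so large that it bounds the length in $G$ of every element $v_iw'd$ of Lemma~\ref{lem-ladder} with $i<B$. There are only finitely many such elements. We show by induction on $r$ that each vertex $x$ of $[1,u_r]_N$ has the form $s_r\cdots s_{q+1}e\beta$, where $0\le q\le r$, $|e|\le C_0$, and $\beta$ is a $k$-chain that is empty or ends with a descent of type $\al_r$.

This is clear for $r=0$. For $r\geq1$, write $x=v_iw'd$ by Lemma~\ref{lem-ladder}. If $i<B$, take $q=r$, $e=x$ and $\beta$ empty. Otherwise $x=s_ru'(e_rw')d$ with $u'\in[1,u_{r-1}]_N$. Here $|e_rw'|\le W$, and $d$ has length at least $B$ and type $\al_r\ne\al_{r-1}$. So $(e_rw')d$ extends the chain given by the inductive hypothesis for $u'$.
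\end{proof}

\section{Main technical theorem}\label{sec-tech}

\begin{theorem}\label{thm-steer}
Let $H$ be a non-elementary hyperbolic group and $\Gamma$ a hyperbolic group. There are a hyperbolic group $G$ containing $H$ as a subgroup and $\Gamma$ as a quasiconvex subgroup, a free quasiconvex subgroup $K=K_0*\langle c\rangle$ of $H$, a word metric on $G$ and a constant $C$ with the following property. For all $g,x\in G$ there is $u\in K_0\setminus\{1\}$ such that
\begin{enumerate}
\item $(y\cdot x)\ge(g\cdot x)-C$ for every vertex $y$ of $g[1,u]_{K_0}$;
\item $(gu\cdot x)\ge|x|-C$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Case 1.} Suppose that $H$ has a subgroup $K$ as in Section~\ref{sec-con}, and let $G$ be the group constructed there. Put
\[
r_1=(g\cdot x)-C_0,\qquad r_2=|x|-C_0 .
\]
If $r_i\ge T$, let $\Sigma_i$ be the part of a geodesic $[1,x]$ between distances $r_i-T$ and $r_i$ from $1$. There are three colours. By Lemma~\ref{lem-chain}(2), we can choose $k$ so that no $\Sigma_i$ is $k$-like.

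We claim that for $a\in G$ and any $k$-chain $\beta$,
\begin{equation}\label{eq-claim}
(a\cdot x)\ge r_i\quad\Longrightarrow\quad(a\beta\cdot x)\ge r_i-T-\delta .
\end{equation}
This is trivial if $r_i<T$. Otherwise, $\Sigma_i$ lies within $\delta$ of the part of $[1,a]$ between distances $r_i-T$ and $r_i$. If $(a\cdot a\beta)\le r_i-T$, that part lies within $\delta$ of $[a,a\beta]$, and $\Sigma_i$ is $k$-like. Hence $(a\cdot a\beta)>r_i-T$, and \eqref{eq-claim} follows from the hyperbolic inequality.

Apply Proposition~\ref{prop-trace} to $k$ and a geodesic word for $g^{-1}x$, obtaining $u$. Each vertex $y$ of $g[1,u]_{K_0}$ equals $qe\beta$, with $q\in[g,x]$, $|e|\le C_0$ and $\beta$ a $k$-chain. The triangle inequality gives $(q\cdot x)\ge(g\cdot x)$, so $(qe\cdot x)\ge r_1$. For $y=gu$ we may take $q=x$, and then $(qe\cdot x)\ge r_2$. Both conclusions follow from \eqref{eq-claim}, with $C=C_0+T+\delta$.

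\smallskip\noindent
{\bf Case 2.} In general, let $E$ be the maximal finite normal subgroup of $H$. By (P3), take $K\times E<H$ almost malnormal and quasiconvex, with $K$ free of rank $10$. Then $K$ maps isomorphically onto a malnormal quasiconvex subgroup of $H/E$. Apply Case 1 to $H/E$. In the notation of Lemma~\ref{lem-embed}, this gives $J=(H/E)*\Gamma$ and $G=A*_{K_1*K_3}A'$. We lift this decomposition.

Put $\widetilde J=H*_E(E\times\Gamma)$, so that $\widetilde J/E=J$. Choose a lift $\tilde s$ of each $s\in S_0$. The subgroup $\tilde sK_0\tilde s^{-1}$ centralizes $E$ and maps isomorphically onto $I_{(1,k,s)}$, and we identify the two. Let $\widetilde A$ be obtained by amalgamating to $\widetilde J$ the groups $M_\al\times E$ of level $1$ along $I_\al\times E$, and $M_0\times E$ along $K_0\times E$. Then $E$ is normal in $\widetilde A$ with quotient $A$. The groups $K_1$ and $K_3$ centralize $E$ and generate their free product modulo $E$. So $\widetilde A$ contains $(K_1*K_3)\times E$, and we can form
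\[
\widetilde G=\widetilde A*_{(K_1*K_3)\times E}(A'\times E).
\]
This group contains $\widetilde J$, and $\widetilde G/E=G$. It is therefore hyperbolic, contains $H$, and contains $\Gamma$ as a quasiconvex subgroup. Generate it by the full preimage of $S$. The projection to $G$ then changes distances by at most $1$, so (1) and (2) hold in $\widetilde G$ with a larger $C$.
\end{proof}

\section{Applications}\label{sec-app}

\subsection{Realizing continua}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take $G$ from Theorem~\ref{thm-steer}. Let $(\eta_n)$ be a sequence in $\pa G$, and let $x_n$ be the point of a ray $[1,\eta_n)$ with $|x_n|=n$. Choose $p\ge1$ and signs $\epsilon_1,\epsilon_2,\dots$, and put $g_0=c^p$. Inductively, let $u_n$ be given by Theorem~\ref{thm-steer} for $g=g_{n-1}$ and $x=x_n$, and put $g_n=g_{n-1}u_nc^{\epsilon_n}$. The word
\[
c^p\,u_1c^{\epsilon_1}\,u_2c^{\epsilon_2}\cdots
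\]
is reduced in $K$. It defines a quasigeodesic ray of $H$, with endpoint $\xi$, say. By Theorem~\ref{thm-steer}(2), $(g_n\cdot x_n)\to\infty$. So $\omega(\xi)$ contains every accumulation point of $(\eta_n)$. Taking $(\eta_n)$ dense in $\pa G$ shows that $\pa G$ is an accumulation set, and hence a continuum.

Now let $Z\subset\pa G$ be any continuum. For each $m$, there is a finite sequence in $Z$ that is $1/m$-dense and has steps of visual size less than $1/m$, and it can start at any point. Concatenating these gives a sequence $(\eta_n)$ with accumulation set $Z$ and steps tending to $0$. Then $(x_{n-1}\cdot x_n)\to\infty$, and so $(g_{n-1}\cdot x_n)\to\infty$. By Theorem~\ref{thm-steer}(1), $(y\cdot x_n)\to\infty$ uniformly over the vertices $y$ of $g_{n-1}[1,u_n]_{K_0}$. Therefore $\omega(\xi)=Z$.

Different sequences of signs give different points $\xi$, and for large $p$ all these points are close to the attracting fixed point $c^+\in\pa H$. Given a non-empty open set $U\subset\pa H$, choose $h\in H$ with $hc^+\in U$. Apply the construction to $h^{-1}Z$ with $p$ large, and translate by $h$. This proves (1).

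By (1) with $Z=\pa G$, we have $\Cl(\xi)=\pa G$ for a dense set of $\xi$. Since the cluster relation is closed, this holds for all $\xi$. Now (2) follows from Lemma~\ref{lem-baire}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-class}]
The boundary of a hyperbolic group is compact, metrizable and doubling \cite[Theorem 9.2]{BS}, so its subcontinua are finite-dimensional. Conversely, a metrizable continuum of dimension $n$ embeds in $S^{2n+1}$ by the Menger--N\"obeling theorem. Apply Theorem~\ref{thm-main} with $\Gamma$ the fundamental group of a closed real hyperbolic $(2n+2)$-manifold. As $\Gamma$ is quasiconvex, $\pa\Gamma=S^{2n+1}$ embeds in $\pa G$.
\end{proof}

\subsection{The size of the set of non-landing rays}

\begin{proof}[Proof of Theorem~\ref{thm-size}]
(1) We use a summability argument that goes back to Floyd \cite{Flo}. Take a generating set of $G$ containing that of $H$. For small $\epsilon>0$, rescale each edge at distance $r$ from $1$ to have length $e^{-\epsilon r}$. The completion of the Cayley graph is then $\overline G$ \cite[Chapter 11]{CDP}. If a geodesic ray $\gamma$ of $H$ from $1$ satisfies $|\gamma(n)|\ge(2/\epsilon)\log n$ for all large $n$, it has finite rescaled length, and so it lands. Hence the endpoint of a non-landing ray lies, for infinitely many $n$, in some $O(h)$ with
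\[
|h|_H=n,\qquad|h|<(2/\epsilon)\log n .
\]
Since $G$ grows at most exponentially, the number of such $h$ is bounded by a polynomial in $n$. The diameters of the sets $O(h)$ decay exponentially in $n$. So for each $s>0$ the sum of their $s$-th powers converges, and the set in question has zero $s$-dimensional Hausdorff measure.

(2) Since the cluster relation is closed, $\xi\mapsto\operatorname{diam}\Cl(\xi)$ is upper semicontinuous. So the set of $\xi$ for which $\Cl(\xi)$ is a point is an $H$-invariant $G_\delta$ set. If it is non-empty, it is dense by minimality, and the first alternative holds.

Suppose it is empty. For $f\in H$ of infinite order, let $f^\pm_H$ and $f^\pm_G$ be its fixed points in the two boundaries. The closed $f$-invariant set $\Cl(f_H^+)$ contains a point other than $f^+_G$, so it contains $f^-_G$. Now let $U\subset\pa H$ be open and non-empty, and let $V\subset\pa G$ be an open set meeting $\Lambda$. Choose $a,b\in H$ of infinite order, with no common non-trivial power, such that $a^+_H\in U$ and $b^+_G\in V$. By north--south dynamics in both boundaries, $f=a^nb^{-n}$ has infinite order and satisfies $f^+_H\in U$ and $f^-_G\in V$ for large $n$. So the cluster relation is dense in $\pa H\times\Lambda$, and hence equal to it. Lemma~\ref{lem-baire} gives the second alternative.

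If all rays land, the second alternative is excluded. By upper semicontinuity, the ray Cannon--Thurston map is continuous wherever $\Cl(\xi)$ is a point.
\end{proof}

\subsection{An example in real hyperbolic space}
Following \cite{Dul,Ray}, we use a theorem of Desgroseilliers and Haglund \cite[Theorem 1.7]{DH}: \emph{a discrete cocompact group of isometries of a simply connected octagonal complex, whose vertex links have girth at least $4$, has a faithful convex cocompact representation in some $\operatorname{Isom}(\mathbb H^d)$.} The use of words without repeated pairs of letters is due to Wise \cite{Wise}, and the subdivision of the $32$-gons below is taken from \cite{Ray}.

\begin{proof}[Proof of Theorem~\ref{thm-real}]
Let $m=1008$ and $n=28m$. For $i\in\Z/4$, take disjoint alphabets $\mathcal X_i$, $\mathcal A_i^+$, $\mathcal A_i^-$ of sizes $m,n,n$. Let $G$ be generated by all these letters, with relations
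\[
a=u_a,\qquad x^\epsilon ax^{-\epsilon}=w_{x,a}\qquad(\epsilon=\pm,\ a\in\mathcal A_i^\epsilon,\ x\in\mathcal X_{i-1}).
\]
Here $u_a$ is a positive word of length $19$ in $\mathcal X_i$, and $w_{x,a}$ is a positive word of length $29$ in $\mathcal A^\epsilon_i$. We require that no two-letter subword occur twice in the whole collection. This is possible: on $q$ letters there is a de Bruijn word containing each of the $q^2$ ordered pairs once, and we can cut it into words overlapping in one letter, since $18\cdot2n=m^2$ and $28\cdot mn=n^2$.

\smallskip\noindent
{\bf Step 1. Geometry.} View each relation as a disc whose top path $p_0,p_1,\dots$ spells the left side and whose bottom path $q_0,q_1,\dots$ spells the right side. Draw the chords $p_0q_7$ and $p_1q_{12}$. For relations of the second kind, draw also $p_2q_{17}$ and $p_3q_{22}$. This cuts the presentation complex into octagons.

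Consider the link of the vertex. The corners not met by a chord join the terminal germ of a letter to the initial germ of a letter of the same alphabet, with no repetitions. They form a simple bipartite graph. Each germ of a chord has valence two. Its two neighbours either belong to different alphabets, or come from a pair of letters used nowhere else. In both cases they are distinct and non-adjacent. So the link has girth at least $4$.

With regular right-angled hyperbolic octagons, the complex is locally CAT$(-1)$. Thus $G$ is torsion-free and hyperbolic. By \cite{DH} it is a convex cocompact subgroup of some $\operatorname{Isom}(\mathbb H^d)$, and $\pa G$ is identified with its limit set.

\smallskip\noindent
{\bf Step 2. The free subgroup.} Let $H_i$ be the free group on $\mathcal X_i$. Distinct words in our collection have common prefixes and suffixes of length at most one. So the $u_a$, for $a\in\mathcal A_i^+\cup\mathcal A_i^-$, freely generate a subgroup of $H_i$, and we identify $a$ with $u_a$. For the same reason, for each $x\in\mathcal X_{i-1}$ the sets
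\[
\mathcal A_i^+\cup\{w_{x,a}:a\in\mathcal A_i^-\}\qquad\text{and}\qquad\{w_{x,a}:a\in\mathcal A_i^+\}\cup\mathcal A_i^-
\]
are free bases of subgroups of $H_i$. The relations say that $x$ conjugates the first basis to the second. They define a multiple HNN extension $M_i$ of $H_i$, whose stable letters generate a copy of $H_{i-1}$ meeting $H_i$ trivially. By Lemma~\ref{lem-star},
\[
G=(M_1*_{H_1}M_2)*_{H_0*H_2}(M_3*_{H_3}M_0).
\]
So every $H_i$ embeds in $G$. Put $H=H_0$.

\smallskip\noindent
{\bf Step 3. Limit sets.} Let $\Pi_i^\epsilon$ be the semigroup generated by $\{x^\epsilon:x\in\mathcal X_i\}$, and let $\Lambda_i^\epsilon\neq\emptyset$ be its limit set in $\pa G$. Given $\eta\in\Lambda^\epsilon_{i-1}$, choose $g_r\in\Pi_{i-1}^\epsilon$ with $g_r\to\eta$ and $g_r^{-1}\to\eta'$, say. The stabilizer of $\eta'$ is cyclic, so some $a\in\mathcal A^\epsilon_i$ moves $\eta'$. By the convergence property, $g_ra^{\pm1}g_r^{-1}\to\eta$. The element $g_rag_r^{-1}$ is a positive word in $\mathcal A_i^\epsilon$. It therefore lies in $\Pi^+_i$, and its inverse lies in $\Pi^-_i$. Hence
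\[
\Lambda_{i-1}^+\cup\Lambda_{i-1}^-\subset\Lambda_i^+\cap\Lambda_i^-\qquad(i\in\Z/4).
\]
Going round the cycle, all eight sets coincide. Since $x^\epsilon\Lambda_i^\epsilon\subset\Lambda_i^\epsilon$ for $x\in\mathcal X_i$, the common set is $G$-invariant. So it equals $\pa G$.

Let $h$ be a non-empty prefix of a point $\xi\in\pa H$, and let $\epsilon$ be the sign of its last letter. The reduced words in $h\Pi_0^\epsilon$ begin with $h$ and accumulate on $h\Lambda^\epsilon_0=\pa G$. Thus $\Cl(\xi)=\pa G$ for every $\xi$, and Lemma~\ref{lem-baire} completes the proof.
\end{proof}

\subsection{The connection to holomorphic dynamics, and a question}
It is observed in \cite[Section 6.5]{HMS} that non-landing rays occur for polynomial Julia sets, whereas none were known for hyperbolic groups. Theorem~\ref{thm-main} supplies them. Theorem~\ref{thm-size}(1) is the counterpart of Beurling's theorem that a conformal map of the disc has radial limits outside a set of capacity zero (see \cite{CL}). Our real hyperbolic example is a free group, and we do not know whether the surface groups of \cite{Dul} have a similar strengthening.

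\begin{question}
Is there a discrete, faithful, purely loxodromic action of a closed surface group on some $\mathbb H^d$ with a non-landing ray?
\end{question}

\end{document}
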